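\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath}

\title{b-Coloring Planar Graphs,\\ and Three Structural Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
In a b-coloring of a graph $G$, adjacent vertices have different colors, and every color occurs on a vertex that sees all the other colors among its neighbors. The largest number of colors in such a coloring is the b-chromatic number $b(G)$. Computing it is NP-hard (Irving and Manlove, 1999), but takes polynomial time when the clique-width is bounded (Jaffke et al., 2024). We determine the complexity of the problem on planar graphs. It is NP-hard on planar bipartite graphs, even if an additive error of $b(G)^{1-\varepsilon}$ is allowed. On the other hand, on planar graphs and on all apex-minor-free classes, it has a polynomial-time approximation scheme, and deciding whether $b(G)\ge k$ is fixed-parameter tractable in $k$. We also settle the three structural parameterizations left open by Balab\'an: the problem is W[1]-hard for feedback vertex number, for distance to cluster and for modular-width.
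\end{abstract}

\section{Introduction}

One way to improve a proper coloring of a graph $G$ is to empty a color class, moving each of its vertices to a class where it has no neighbor. The colorings in which no class can be emptied like this are the b-colorings of Irving and Manlove~\cite{IM}, and the b-chromatic number $b(G)$ is the largest number of colors that one of them can have. Irving and Manlove showed that computing $b(G)$ is NP-hard in general and polynomial on trees. They also noted that $b(G)\le m(G)$, where $m(G)$ is the largest $k$ such that $k$ vertices have degree at least $k-1$.

The problem is now known to be NP-hard on bipartite graphs~\cite{KTV}, chordal graphs~\cite{HLS} and line graphs~\cite{CLMSSS}, and hard to approximate within a factor $n^{1/4-\varepsilon}$ on general graphs~\cite{GK}. It is polynomial on graphs of girth at least~7~\cite{CLS}. Most other positive results are covered by the algorithm of Jaffke, Lima and Lokshtanov~\cite{JLL}, which is polynomial on every class of bounded clique-width, and so on every class of bounded treewidth.

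To our knowledge, the complexity of $b(G)$ on planar graphs has remained open. Asking for a b-coloring with \emph{exactly} three colors is clearly hard there: add a disjoint triangle to an instance of planar 3-coloring. But this says nothing about the maximum. We prove that computing $b(G)$ is NP-hard on planar bipartite graphs, even up to an additive error of $b(G)^{1-\varepsilon}$ (Theorem~\ref{thm:planar}). This classifies the problem on all minor-closed classes. We then show that an error of $\varepsilon b(G)$ can be achieved in polynomial time, for every fixed $\varepsilon>0$, on planar graphs and on every apex-minor-free class (Theorem~\ref{thm:ptas}). On these classes, deciding whether $b(G)\ge k$ is also fixed-parameter tractable in $k$ (Corollary~\ref{cor:fpt}). The closest earlier result of this kind that we know is in~\cite{ABKS}. It concerns b-colorings of induced subgraphs, which need not extend to the whole graph. We do not know whether the exponent in our scheme can be made independent of $\varepsilon$.

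The algorithm of~\cite{JLL} also raised the question of which structural parameters make b-coloring fixed-parameter tractable. The problem is XNLP-complete for pathwidth~\cite{JLS} and W[1]-hard for treedepth~\cite{Bal}. It is fixed-parameter tractable for vertex cover number~\cite{JLL}, twin cover and neighborhood diversity~\cite{JLS}, and feedback edge number and distance to co-cluster~\cite{Bal}. Balab\'an's diagram of parameters~\cite[Figure~1]{Bal} has three undecided entries, which are still undecided in~\cite{BB}: feedback vertex number, distance to cluster and modular-width. We prove W[1]-hardness for all three (Theorems~\ref{thm:fvs}, \ref{thm:cluster} and~\ref{thm:mw}).

Our algorithms maximize the number of colors that have a vertex seeing all other colors. This quantity was used for cographs by Bonomo et al.~\cite{BDMMV} and for line graphs of trees by Campos and Silva~\cite{CS}, whose terminology we follow. We combine it with Baker's layering technique~\cite{Baker} and the color types of~\cite{JLL}. Since $b(G)$ can increase when vertices are deleted, the main task is to turn colorings of separate pieces into one coloring of $G$. In our reductions, the use of stars as padding and of the degree of a vertex as a counter follows~\cite{JLS}.

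We now fix the notation. Graphs are finite and simple, $n$ is the number of vertices, and $[k]=\{1,\dots,k\}$. We write $N_r[X]$ for the set of vertices at distance at most $r$ from $X$, and $N[X]=N_1[X]$. A \emph{$k$-coloring} is a map $\psi:V(G)\to[k]$ that gives different colors to adjacent vertices; it need not be onto. A vertex $u$ \emph{realizes} the color $\psi(u)$ if $\psi(N[u])=[k]$. A set $W$ \emph{realizes distinct colors} if each of its vertices realizes a color and $\psi$ is injective on $W$. If moreover $|W|=k$, then $\psi$ is a \emph{b-coloring with $k$ colors} and $W$ is a \emph{basis}. A basis lies in $D_k(G)$, the set of vertices of degree at least $k-1$. For tree decompositions and parameterized complexity, see~\cite{book}.

Section~\ref{sec:planar} proves hardness on planar graphs. Section~\ref{sec:tools} gives three ways of building colorings, and Section~\ref{sec:ptas} assembles them into the algorithms. Section~\ref{sec:param} treats the three parameters.

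\section{Representation of a planar formula by a b-coloring}\label{sec:planar}

We start with a gadget, defined for a given integer $k\ge5$. A \emph{hub} is a vertex to which $k-1$ private leaves are attached. Let $u$ be a hub and let $A$ be a nonempty set of other vertices. To add a \emph{tester for $(u,A)$} is to add a vertex $w$ adjacent to all of $A$, together with $k-2$ new vertices, its \emph{pages}, each adjacent to $w$ and $u$ only. The tester is the vertex $w$.

\begin{proposition}\label{prop:tester}
Let $w$ be a tester for $(u,A)$.
\begin{enumerate}
\item[(i)] If $w$ realizes a color other than $\psi(u)$ in a coloring $\psi$, with any number of colors, then $\psi(u)\in\psi(A)$.
\item[(ii)] If $u$, $w$ and $A$ have colors from $[k]$, with $\psi(w)\ne\psi(u)$ and $\psi(u)\in\psi(A)$, then the pages of $w$ and the leaves of $u$ can be properly colored so that both $w$ and $u$ realize their colors.
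\end{enumerate}
\end{proposition}
\begin{proof}
In (i), $w$ has a neighbor of color $\psi(u)$, and this cannot be a page. In (ii), give the pages the $k-2$ colors other than $\psi(u),\psi(w)$, and give the leaves the $k-1$ colors other than $\psi(u)$.\qed
\end{proof}

Dahlhaus et al.~\cite{DJPSY} proved that satisfiability is NP-complete for CNF formulas $\Phi$ such that the variable-clause incidence graph is planar, each clause has two or three literals, and each variable occurs in exactly three clauses, twice with one sign and once with the other. After renaming, each variable occurs twice positively. We build a graph $G_k(\Phi)$ as follows.
\begin{itemize}
\item[(I)] For each variable $x$, add a hub $u_x$ and three \emph{occurrence vertices}: $x^1,x^2$ for the positive occurrences and $\bar x$ for the negative one. Add a tester for $(u_x,\{x^1,\bar x\})$ and a tester for $(u_x,\{x^2,\bar x\})$.
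\item[(II)] For each clause $C$, add a hub $u_C$ and a tester for $(u_C,A_C)$, where $A_C$ is the set of occurrence vertices of the literals of $C$.
\end{itemize}
The hubs and testers form one side of a bipartition, and every other vertex has degree at most 3.

To see that $G_k(\Phi)$ is planar, omit the leaves and draw the pages of each tester as a single edge to its hub. The gadget in (I) is then a 4-cycle through $\bar x$, with $x^1$ and $x^2$ pendant. It can be drawn with $x^1,x^2,\bar x$ on the outer face, in either cyclic order. So it can replace the vertex $x$ in a plane drawing of the incidence graph. The vertex $C$ becomes the tester in (II), with $u_C$ pendant. Restoring the pages and leaves preserves planarity.

\begin{theorem}\label{thm:planar}
Deciding whether $b(G)=m(G)$ is NP-complete on planar bipartite graphs. Moreover, for every fixed $\varepsilon\in(0,1)$, it is NP-hard on these graphs to compute a number between $b(G)-b(G)^{1-\varepsilon}$ and $b(G)$.
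\end{theorem}
\begin{proof}
Membership in NP is clear. The total number $s\ge5$ of hubs and testers in $G_k(\Phi)$ does not depend on $k$. Let $t\ge1$ and $k=ts$, and let $G$ consist of $t$ disjoint copies of $G_k(\Phi)$. Exactly $k$ vertices of $G$ have degree more than 3, and they have degree at least $k-1$. Thus $m(G)=k$.

Suppose that $\Phi$ has a satisfying assignment. Give the $k$ hubs and testers distinct colors. In each copy, give an occurrence vertex the color of the hub of its clause if its literal is true, and the color of the hub of its variable otherwise. This is proper, because occurrence vertices are adjacent only to testers. Every tester now has a neighbor with the color of its hub. By Proposition~\ref{prop:tester}(ii), $b(G)=k$.

Suppose next that $\Phi$ is unsatisfiable, and let $\psi$ be a b-coloring with at least five colors. A basis $W$ consists of hubs and testers. Assume that $W$ contains all $s$ of them in some copy. They then have distinct colors, so Proposition~\ref{prop:tester}(i) applies to each tester of this copy. Set $x$ to true if and only if $\psi(\bar x)=\psi(u_x)$. If $x$ is false, its two testers force $\psi(x^1)=\psi(x^2)=\psi(u_x)$. So each occurrence vertex of a false literal has the color of the hub of its variable. For each clause $C$, some vertex of $A_C$ has color $\psi(u_C)$, and its literal must therefore be true. This is a contradiction. Hence $|W|\le t(s-1)=k-t$, and as $k-t\ge4$ we obtain $b(G)\le k-t$.

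The first statement follows with $t=1$. For the second, take $t=s^c$ with $c=\lceil1/\varepsilon\rceil$. Then $G$ has polynomial size and $k^{1-\varepsilon}\le s^{c-\varepsilon}<t$. So a number in the stated range exceeds $k-t$ exactly when $\Phi$ is satisfiable.\qed
\end{proof}

A minor-closed class that omits a planar graph has bounded treewidth~\cite{RS}, so the algorithm of~\cite{JLL} applies to it. This gives a dichotomy.

\begin{corollary}
On a minor-closed class of graphs, computing $b(G)$ is NP-hard if the class contains all planar graphs, and is polynomial otherwise.
\end{corollary}

\section{Building colorings that realize many colors}\label{sec:tools}

The following standard observation shows that we need not realize every color.

\begin{proposition}\label{prop:clean}
Given a coloring of $G$ in which $W$ realizes distinct colors, a b-coloring with at least $|W|$ colors can be found in polynomial time.
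\end{proposition}
\begin{proof}
If a color $c$ is not realized, give each vertex of color $c$ a color absent from its closed neighborhood, and discard $c$. The result is proper because a color class is independent. Vertices of other colors are unchanged, so $W$ still realizes distinct colors. Repeat until all remaining colors are realized.\qed
\end{proof}

Our first tool adapts the dynamic program of~\cite{JLL}. We include a proof because we need to prescribe where $W$ may lie.

\begin{lemma}\label{lem:dp}
Let $H$ be a $k$-colorable graph of treewidth at most $w$, and let $I\subseteq V(H)$. In time $(k+1)^{2^{O(w)}}n^{O(1)}$, one can find a $k$-coloring of $H$ and a set $W\subseteq I$ that realizes distinct colors, with $|W|$ maximum over all such pairs.
\end{lemma}
\begin{proof}
Compute a nice tree decomposition of width $O(w)$ whose root and leaves have empty bags~\cite{book}. For a node $x$ with bag $B$, let $H_x$ be induced by the bags in the subtree of $x$. A \emph{partial solution} at $x$ is a $k$-coloring $\psi$ of $H_x$ with a set $W\subseteq I\cap V(H_x)$, such that $\psi$ is injective on $W$ and each vertex of $W\setminus B$ realizes its color in $H_x$. The \emph{type} of a color $c$ records:
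\begin{itemize}
\item which vertices of $B$ have color $c$;
\item which vertices of $B$ have a neighbor of color $c$ in $H_x$; and
\item whether $c\in\psi(W\setminus B)$.
\end{itemize}
There are $\tau=2^{O(w)}$ types. The \emph{signature} consists of $W\cap B$ and the number of colors of each type, so there are at most $2^{|B|}(k+1)^\tau$ signatures. We store one partial solution for each signature that occurs. Leaves are trivial.

At an introduce node, we extend each stored solution of the child in every way, choosing the color of the new vertex and whether it is in $W$. At a forget node, we take the stored solutions of the child. At a join node, we take each pair of stored solutions with the same set $W\cap B$. For each of the at most $(k+1)^{\tau^2}$ matrices that prescribe how many colors have each pair of types, we permute the colors of the second solution to obtain this matrix, if possible, and form the union if the colorings agree on $B$. In all cases we discard the results that are not partial solutions.

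Every partial solution at $x$ restricts to partial solutions at its children. By induction, each restriction can be replaced by a stored solution, with its colors permuted so that every color keeps its type. An introduced vertex has all its neighbors in $H_x$ inside $B$, and at a join node $B$ separates the two sides. Hence the replacement is still a partial solution, with the same signature. At a join node, validity and signature depend only on $W\cap B$ and the matrix. So every signature that occurs is found. At the root, the signature determines $|W|$.\qed
\end{proof}

The second tool holds in every graph. For $k=\Delta(G)+1$, the conclusion is known with distance 4 in place of 12~\cite{KTV}. We use a two-step recoloring like the one in Zaker's b$^*$-heuristic~\cite{Zaker}, and then permute colors across distance layers using a spare color, as Albertson and Moore do~\cite{AM}.

\begin{lemma}\label{lem:far}
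Given a $(k-1)$-coloring $\psi$ of $G$ and vertices $v_1,\dots,v_k\in D_k(G)$ at pairwise distance at least 12, a b-coloring with $k$ colors can be found in polynomial time.
\end{lemma}
\begin{proof}
Regard $\psi$ as a $k$-coloring in which color $k$ is unused. Fix $i\in[k]$ and let $v=v_i$. We will change $\psi$ only inside $N_5[v]$, so that a vertex of $N_2[v]$ realizes $i$. The balls $N_5[v_1],\dots,N_5[v_k]$ are disjoint and have no edges between them, so these changes can then be made simultaneously.

Suppose that no vertex of $N_2[v]$ realizes a color. Then some color $c$ is absent from $N[v]$. Since $v$ has degree at least $k-1$, it has a neighbor $x$ whose color is repeated in $N(v)$. The neighbors of $x$ of color $c$ form an independent subset of $N_2[v]\setminus N[v]$. None of them realizes $c$, so we can give each a color absent from its closed neighborhood. Then we give $x$ color $c$. This increases the number of colors on $N[v]$. After at most $k$ such rounds, we have a $k$-coloring $\varphi$ that agrees with $\psi$ outside $N_2[v]$, in which some $z\in N_2[v]$ realizes a color $j$.

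If $j=i$, we are done. Otherwise write $\{i,j\}=\{\alpha,\beta\}$ with $\alpha\ne k$. Measuring distances from $v$, change $\varphi$ as follows.
\begin{itemize}
\item A vertex of color $\alpha$ gets $\beta$ at distance at most 3, and gets $k$ at distance 4 or~5.
\item A vertex of color $\beta$ gets $\alpha$ at distance at most 4.
\end{itemize}
On $N_3[v]$ this exchanges $i$ and $j$, so $z$ realizes $i$. It remains to check that the coloring is proper.

The new class $\alpha$ consists of the old class $\beta$ up to distance 4 and the old class $\alpha$ from distance 6 on, so it is independent. If $\beta=k$, the new class $k$ lies inside the old class $\alpha$, and we are done. If $\beta\ne k$, the new class $\beta$ consists of the old class $\alpha$ up to distance 3 and the old class $\beta$ from distance 5 on. The new class $k$ consists of the old class $k$, which lies within distance 2, and the old class $\alpha$ at distances 4 and 5. Both are independent.\qed
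\end{proof}

The third tool says that, in a sparse graph with many colors, all obstacles to extending a small precoloring lie close to it. It is a closure argument of the kind used in~\cite{Drange}.

\begin{lemma}\label{lem:ext}
Let $d\ge1$ be an integer such that every subgraph $H$ of $G$ has at most $d|V(H)|$ edges. Let $k\ge114d^2$, and let $X\subseteq V(G)$ with $|X|\le k^2$. One can find in polynomial time a set $Y$ with $X\subseteq Y\subseteq N_2[X]$, such that every $k$-coloring of $G[Y]$ extends greedily to a $k$-coloring of $G$.
\end{lemma}
\begin{proof}
Let $S,S'$ be disjoint sets such that each vertex of $S'$ has at least $k/3$ neighbors in $S$. Then $k|S'|/3\le d(|S|+|S'|)$. As $d\le k/6$, we get $|S'|\le6d|S|/k$.

Let $X_1$ be the set of vertices outside $X$ with at least $k/3$ neighbors in $X$. Let $X_2$ be the set of vertices outside $X\cup X_1$ with at least $k/3$ neighbors in $X_1$. Then $|X_1|\le6dk$ and $|X_2|\le36d^2$. Put $Y=X\cup X_1\cup X_2$.

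A vertex outside $Y$ has fewer than $2k/3+36d^2$ neighbors in $Y$. So, whatever the coloring of $Y$, more than $k/3-36d^2\ge2d$ colors remain available for it. Finally, $G-Y$ can be ordered so that each vertex has at most $2d$ earlier neighbors, and we color it in this order.\qed
\end{proof}

\section{Approximating $b(G)$}\label{sec:ptas}

An \emph{apex graph} is a graph that becomes planar after deleting one vertex. Let $\mathcal G$ be the class of graphs that exclude a fixed apex graph as a minor. The planar graphs, and the graphs on any fixed surface, are contained in such a class. We use two known facts. All constants in this section may depend on $\mathcal G$.
\begin{itemize}
\item[(F1)] There is an integer $d\ge1$ such that every $H\in\mathcal G$ has at most $d|V(H)|$ edges~\cite{Mader}.
\item[(F2)] Every connected graph in $\mathcal G$ of radius at most $r$, where $r\ge1$, has treewidth $O(r)$~\cite{Epp,DH}.
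\end{itemize}
Let $k_0=114d^2$. The first lemma will handle $k<k_0$, and the second $k\ge k_0$.

\begin{lemma}\label{lem:small}
Given $G\in\mathcal G$ and $k$, one can find a b-coloring of $G$ in time $h(k)n^{O(1)}$, for a computable function $h$, which has at least $k$ colors whenever $G$ has a b-coloring with exactly $k$ colors.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:clean} to any coloring to get a b-coloring $\psi$. If it has at least $k$ colors, return it. Otherwise $\psi$ is a $(k-1)$-coloring. Choose a maximal set $Z\subseteq D_k(G)$ of vertices at pairwise distance at least 12. If $|Z|\ge k$, apply Lemma~\ref{lem:far}.

Otherwise let $H=G[N_{12}[Z]]$. By maximality, $H$ contains $N[D_k(G)]$. It is covered by fewer than $k$ balls of radius 12, and a shortest path of $H$ has at most 25 vertices in each ball. So each component of $H$ has radius at most $25k$, and $H$ has treewidth $O(k)$ by (F2). Apply Lemma~\ref{lem:dp} to $H$ with $I=D_k(G)$, obtaining a set $W$.

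If $G$ has a b-coloring with $k$ colors, its restriction to $H$ shows that $|W|=k$. Whenever $|W|=k$, we extend the coloring greedily to the vertices outside $H$, which have degree at most $k-2$, and return it. If $|W|<k$, we return $\psi$.\qed
\end{proof}

\begin{lemma}\label{lem:large}
Given $G\in\mathcal G$ and integers $k_0\le k\le n$ and $p\ge9$, one can find a b-coloring of $G$ in time $n^{2^{O(p)}}$, which has at least $(1-8/p)k$ colors whenever $G$ has a b-coloring with exactly $k$ colors.
\end{lemma}
\begin{proof}
Choose a root in each component, and let the \emph{level} $\ell(v)$ be the distance from $v$ to its root. For $a\in\{0,\dots,p-1\}$ and $j\ge-1$, define
\begin{align*}
H_j&=G[\{v: a+jp\le\ell(v)<a+(j+1)p\}],\\
I_j&=\{v: a+jp+4\le\ell(v)<a+(j+1)p-4\}.
\end{align*}
In a component of $G$, delete the levels after those of $H_j$ and contract the levels before them, if any, to one vertex. What remains is a minor of radius at most $p$. So $H_j$ has treewidth $O(p)$ by (F2). It is $k$-colorable by (F1). Lemma~\ref{lem:dp} gives a $k$-coloring $\psi_j$ of $H_j$ and a largest possible set $W_j\subseteq I_j$ that realizes distinct colors. Choose $a$ to maximize $\sum_j|W_j|$.

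Suppose that $G$ has a b-coloring with $k$ colors and basis $W^*$. Since $N[I_j]\subseteq V(H_j)$, the set $W^*\cap I_j$ realizes distinct colors in its restriction to $H_j$. Thus $|W_j|\ge|W^*\cap I_j|$ for every $a$ and $j$. Each vertex lies outside $\bigcup_jI_j$ for exactly 8 values of $a$. By averaging, our choice of $a$ gives $\sum_j|W_j|\ge(1-8/p)k$.

Let $W=\bigcup_jW_j$. If $|W|>k$, discard vertices until $|W|=k$. Permute the colors of each $\psi_j$ so that the sets $\psi_j(W_j)$ are pairwise disjoint. For each $j$ and each $w\in W_j$, select $w$ and $k-1$ of its neighbors that together show all $k$ colors in $\psi_j$. The set $X$ of selected vertices has at most $k^2$ elements. Lemma~\ref{lem:ext} gives a set $Y$ with $X\subseteq Y\subseteq N_3[W]$.

The set $N_3[W_j]$ lies in $H_j$ and avoids the levels $a+jp$ and $a+(j+1)p-1$. So these sets are disjoint and have no edges between them, and the colorings $\psi_j$ together define a $k$-coloring of $G[Y]$. Extend it to $G$. As $X\subseteq Y$, the set $W$ realizes distinct colors in the extension. Now apply Proposition~\ref{prop:clean}.\qed
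\end{proof}

\begin{theorem}\label{thm:ptas}
Given $G\in\mathcal G$ and $\varepsilon\in(0,1)$, a b-coloring of $G$ with at least $(1-\varepsilon)b(G)$ colors can be found in time $n^{2^{O(1/\varepsilon)}}$.
\end{theorem}
\begin{proof}
For each $k\le n$, apply Lemma~\ref{lem:small} if $k<k_0$, and Lemma~\ref{lem:large} with $p=\lceil8/\varepsilon\rceil$ otherwise. Return the b-coloring with the most colors. The run with $k=b(G)$ gives the bound.\qed
\end{proof}

\begin{corollary}\label{cor:fpt}
Given $G\in\mathcal G$ and $k$, one can decide whether $b(G)\ge k$ in time $f(k)n^{O(1)}$, for a computable function $f$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:ptas} with $\varepsilon=1/2$. If the result has at least $k$ colors, answer yes. Otherwise $b(G)<2k$. Apply Lemma~\ref{lem:small} to each of $k,\dots,2k-1$, and answer yes if and only if some run returns at least $k$ colors.\qed
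\end{proof}

\section{Hardness for three structural parameters}\label{sec:param}

Each reduction below produces a pair $(G,k)$. For a yes-instance, $G$ has a b-coloring with exactly $k$ colors, and for a no-instance, $b(G)<k$. So the results hold both for deciding whether $b(G)\ge k$ and for deciding whether there is a b-coloring with exactly $k$ colors.

The first two reductions start from \textsc{Unary Bin Packing}: given positive item sizes $a_1,\dots,a_r$ and a capacity $B$, all in unary, can the items be placed in $q$ bins, each of load at most $B$? Jansen et al.~\cite{JKMS} proved that this is W[1]-hard for the parameter $q$. They also proved that, under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(q)N^{o(q/\log q)}$, where $N$ is the input size. We may assume that $q\ge3$. After adding items of size one, we may also assume that $S=\sum_ia_i$ equals $qB$. Then every bin of a packing has load exactly $B$.

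Recall that the \emph{feedback vertex number} is the least number of vertices whose deletion leaves a forest. The \emph{distance to cluster} is the least number whose deletion leaves a disjoint union of cliques.

\begin{theorem}\label{thm:fvs}
Deciding whether $b(G)\ge k$ is W[1]-hard on bipartite graphs, parameterized by the feedback vertex number plus the treedepth.
\end{theorem}
\begin{proof}
Let $k=2q+qS$. For each bin $j$, take a hub $u_j$ and a vertex $v_j$ with $k-2-B$ private leaves. For each item $i$, take a vertex $z_i$. For each pair $i,j$, take a set $Y_{ij}$ of $a_i$ new neighbors of $v_j$, and add a tester for $(u_j,\{z_i,y\})$ for every $y\in Y_{ij}$.

The hubs, the testers and the vertices $v_j$ form one side $U$ of a bipartition, and $|U|=k$. Every other vertex has degree at most $qS<k-1$. Deleting the $2q$ vertices $u_j,v_j$ leaves a forest whose trees have radius at most 2. So the feedback vertex number is at most $2q$ and the treedepth is at most $2q+3$.

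Suppose that $b(G)\ge k$. Then there is a b-coloring $\psi$ with basis $U$. Put item $i$ in bin $j$ if $\psi(z_i)=\psi(u_j)$; this happens for at most one $j$. If $i$ is not in bin $j$, all of $Y_{ij}$ has color $\psi(u_j)$ by Proposition~\ref{prop:tester}(i). So, if bin $j$ has load $\lambda_j$, then $N(v_j)$ shows at most $(k-2-B)+1+\lambda_j$ colors. Since $v_j$ realizes a color, $\lambda_j\ge B$. As $S=qB$, every item is placed and every load is $B$.

Conversely, take a packing, and give $U$ distinct colors. If item $i$ is in bin $j$, give $z_i$ the color of $u_j$; if it is not, give $Y_{ij}$ the color of $u_j$. Now $v_j$ sees the color of $u_j$, since some item is outside bin $j$. Exactly $B$ of its non-leaf neighbors are uncolored. Give them the colors of $B$ different testers whose hub is not $u_j$. Give the leaves of $v_j$ the $k-2-B$ colors still absent from $N[v_j]$. The coloring is proper, each $v_j$ realizes its color, and Proposition~\ref{prop:tester}(ii) completes it to a b-coloring with $k$ colors.\qed
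\end{proof}

\begin{theorem}\label{thm:cluster}
Deciding whether $b(G)\ge k$ is W[1]-hard parameterized by the distance to cluster, even when $k=\Delta(G)+1$.
\end{theorem}
\begin{proof}
Let $k=q+qS$, and start with a clique $F=\{v_1,\dots,v_q\}$.
\begin{itemize}
\item[(I)] For each item $i$, add a clique $K_i$ of size $k-q+1$. Choose disjoint subsets $T_{i1},\dots,T_{iq}$ of $K_i$, each of size $a_i$, and join $T_{ij}$ completely to $F\setminus\{v_j\}$. Put $T_j=\bigcup_iT_{ij}$ and $T=\bigcup_jT_j$, so that $|T_j|=S$ and $|F\cup T|=k$.
\item[(II)] For each bin $j$, add a clique $L_j$ of size $k-1$, and join a subset $R_j\subseteq L_j$ of size $S-B$ to $v_j$. Attach $B$ leaves to $v_j$.
\end{itemize}
The graph $G-F$ is a disjoint union of cliques. The vertices of $F$, $T$ and the sets $R_j$ have degree exactly $k-1$, and all others have smaller degree. Hence $b(G)\le k$, and a vertex realizes a color in a $k$-coloring exactly when it has degree $k-1$ and no color is repeated in its closed neighborhood.

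Suppose that $\psi$ is a b-coloring with $k$ colors and basis $W$. Exactly $q-1$ colors are absent from $K_i$. A vertex of $T_{ij}$ realizes a color only if these are the colors of $F\setminus\{v_j\}$. Since $F$ is a clique, this holds for at most one $j$. Therefore
\[k=|W|\le q+q(S-B)+\sum_ia_i=k.\]
So $W$ consists of $F$, all the sets $R_j$, and one full set $T_{ij}$ for each $i$. Put item $i$ in the corresponding bin $j$. The load of bin $j$ is then $|W\cap T_j|$.

As $q\ge3$, any two vertices of $F\cup T$ lie in a common set $N[v_h]$. So every color occurs exactly once on $F\cup T$. The set $N[v_j]$ contains $R_j$ and $(F\cup T)\setminus T_j$, whence $\psi(R_j)\subseteq\psi(T_j)$. The vertices of $R_j\cup(W\cap T_j)$ thus have distinct colors, all from $\psi(T_j)$. It follows that $|W\cap T_j|\le S-(S-B)=B$.

Conversely, take a packing, and color $F\cup T$ with $k$ distinct colors. Let $T'_j$ be the union of the sets $T_{ij}$ over the items $i$ in bin $j$, so that $|T'_j|=B$. Give the leaves of $v_j$ the colors of $T'_j$, and give $R_j$ the colors of $T_j\setminus T'_j$. Complete $L_j$ so that only the color of $v_j$ is absent from it. For $i$ in bin $j$, complete $K_i$ so that exactly the colors of $F\setminus\{v_j\}$ are absent from it. The vertices colored in these last two steps have no neighbors outside their cliques, so the coloring is proper. The union of $F$ and all the sets $R_j$ and $T'_j$ is a basis.\qed
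\end{proof}

A \emph{module} is a set of vertices that all have the same neighbors outside the set. About \emph{modular-width}~\cite{GLO} we need only one fact: if $V(G)$ is partitioned into $m\ge2$ modules that induce cographs, then $G$ has modular-width at most $m$. Disjoint unions of stars and edgeless graphs are cographs.

\begin{theorem}\label{thm:mw}
Deciding whether $b(G)\ge k$ is W[1]-hard parameterized by the modular-width.
\end{theorem}
\begin{proof}
We reduce from \textsc{Multicolored Clique}, which is W[1]-hard in $q$~\cite{book}: given a graph $H$ with vertex partition $V_1,\dots,V_q$, is there a clique with one vertex in each part? Assume that $q\ge3$ and that there is an edge between every two parts. We use the standard encoding of edges by sums. Let $V(H)=[h]$, $\sigma(u)=u+3hu^2$ and $L=\sigma(h)$. The number $\sigma(u)+\sigma(v)$ determines $u+v$ and $u^2+v^2$, and hence the pair $\{u,v\}$.

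An \emph{index} $\alpha$ is an element $i\in[q]$ or a pair $ij$ with $1\le i<j\le q$. There are $p=q+\binom q2$ indices. Put
\[g_0=2pL+p+1,\qquad t_0=g_0+4L,\qquad k=p(t_0+L).\]
Each index has a set of \emph{options} $(t,g)$.
\begin{itemize}
\item Index $i$ has the option $(t_0+\sigma(u),\ g_0-(q-1)\sigma(u))$ for each $u\in V_i$.
\item Index $ij$ has the option $(t_0-\sigma(u)-\sigma(v),\ g_0+\sigma(u)+\sigma(v))$ for each edge $uv$ between $V_i$ and $V_j$.
\end{itemize}
Every option satisfies $1\le g\le g_0+2L\le t\le t_0+L$. Let $f_\alpha(t)$ be the largest $g$ among the options $(t',g)$ of $\alpha$ with $t'\ge t$, or 0 if there is none. This function is nonincreasing. So there is a disjoint union of stars $M_\alpha$ in which exactly $f_\alpha(t)$ stars have at least $t$ vertices, for every $t\ge1$.

To build $G$, join each $M_{ij}$ completely to $M_i$ and $M_j$. Join each $M_\alpha$ completely to a new independent set $P_\alpha$, where $|P_i|=k$ and $|P_{ij}|=k-3t_0$. Finally, add $k-pg_0$ isolated stars $K_{1,k-1}$. The sets $M_\alpha$, the sets $P_\alpha$ and the union of the isolated stars are modules that induce cographs. Thus $G$ has modular-width at most $2p+1$, and its size is polynomial.

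Suppose that $u_1,\dots,u_q$ is a clique with $u_i\in V_i$. Let $(t_\alpha,g_\alpha)$ be the options of its vertices and edges. Then
\[\sum_\alpha g_\alpha=pg_0,\qquad\sum_\alpha t_\alpha\le k,\qquad t_i+t_j+t_{ij}=3t_0.\]
Choose pairwise disjoint sets $\Gamma_\alpha\subseteq[k]$ of size $t_\alpha$. Color $M_\alpha$ from $\Gamma_\alpha$ so that $g_\alpha$ of its stars each show all of $\Gamma_\alpha$ and have centers of distinct colors. This is possible because $g_\alpha\le f_\alpha(t_\alpha)$ and $g_\alpha\le t_\alpha$. Give $P_i$ all the colors outside $\Gamma_i$, and give $P_{ij}$ all the colors outside $\Gamma_i\cup\Gamma_j\cup\Gamma_{ij}$. The chosen centers realize $pg_0$ distinct colors. Color the isolated stars so that their centers realize the remaining ones.

Conversely, let $\psi$ be a b-coloring with at least $k$ colors and basis $W$. Each isolated star contains at most one vertex of $W$, so at least $pg_0$ vertices of $W$ lie in the sets $M_\alpha$ and $P_\alpha$. The vertices of $P_\alpha$ have equal neighborhoods, so $|W\cap P_\alpha|\le1$. Let $t_\alpha=|\psi(M_\alpha)|$. Since $M_\alpha$ is a module, none of its colors occurs on a neighbor outside it. So a vertex of $W\cap M_\alpha$ has all these $t_\alpha$ colors in its closed neighborhood within $M_\alpha$. If $t_\alpha\ge3$, it must be the center of a star with at least $t_\alpha$ vertices. Hence
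\[|W\cap M_\alpha|\le\max\{2,f_\alpha(t_\alpha)\}\le g_0+2L.\]

If $|W\cap M_\alpha|\le2$ for some $\alpha$, then the sets $M_\beta$ and $P_\beta$ together contain at most $2+(p-1)(g_0+2L)+p<pg_0$ vertices of $W$, a contradiction. So $3\le|W\cap M_\alpha|\le f_\alpha(t_\alpha)$ for every $\alpha$. In particular $t_\alpha\le t_0+L<k-1$, and no vertex of $P_\alpha$ realizes a color. We conclude that $\sum_\alpha f_\alpha(t_\alpha)\ge pg_0$.

For each $\alpha$, take the option that attains $f_\alpha(t_\alpha)$. This selects vertices $u_i\in V_i$ and edges $e_{ij}$. Let $y_{ij}$ be the sum of $\sigma$ over the two ends of $e_{ij}$. Then $t_i\le t_0+\sigma(u_i)$ and $t_{ij}\le t_0-y_{ij}$. The closed neighborhood of a vertex of $W\cap M_{ij}$ shows at most $t_i+t_j+t_{ij}+k-3t_0$ colors, and it must show at least $k$. Therefore $y_{ij}\le\sigma(u_i)+\sigma(u_j)$. On the other hand,
\[0\le\sum_\alpha f_\alpha(t_\alpha)-pg_0=\sum_{i<j}\bigl(y_{ij}-\sigma(u_i)-\sigma(u_j)\bigr).\]
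So $y_{ij}=\sigma(u_i)+\sigma(u_j)$ for all $i<j$. This means that $e_{ij}=u_iu_j$, and $u_1,\dots,u_q$ is a clique.\qed
\end{proof}

Each of the three parameters bounds the clique-width, so the algorithm of~\cite{JLL} applies. Also, the parameters in Theorems~\ref{thm:fvs} and~\ref{thm:cluster} are linear in the number of bins. We obtain the following classification.

\begin{corollary}
For each of feedback vertex number, distance to cluster and modular-width, deciding whether $b(G)\ge k$ is in XP and is W[1]-hard. For the first two, under ETH, no algorithm runs in time $f(\kappa)n^{o(\kappa/\log\kappa)}$, where $\kappa$ is the parameter. The same holds for deciding whether $G$ has a b-coloring with exactly $k$ colors.
\end{corollary}

\end{document}
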